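# Parameter-free amplitudes of two-mode collapse and revival in a tilted optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coherence of lattice bosons undergoes collapse and revival (CR) after a quench. In a tilted lattice, this motion was recently found to contain two modes, at the interaction energy $U$ and at the tilt $E$. The existing model of their amplitudes assumes weak initial tunneling, keeps only nearest-neighbor correlations, and relies on fitted coefficients. In this work, we derive the complete CR spectrum to first order in the final tunneling, for any initial interaction, filling and temperature, with a size-independent error bound. For a strongly interacting superfluid at filling $n_0+\nu$, we determine the coefficient that governs both modes. Its ratio to the mean coherent fraction tends to $4(n_0+1-\cos\pi\nu)$, with explicit two-sided bounds at finite size. The two-mode form results from long-range coherence, which outweighs a third mode at $2U$. We also show that the slope of the tilt mode is not independent of the tilt, as had been proposed, and we give a scaling law without free parameters.

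## INTRODUCTION

Interference of matter waves gives direct access to the phase coherence of a many-body state. When a superfluid is suddenly placed in a deep optical lattice, its number components acquire different phases. The interference pattern then vanishes and returns with a period fixed by the on-site interaction [1]. Residual tunneling damps and shifts these revivals [2,3], and related oscillations occur for an initial Mott insulator [4].

A tilt adds Bloch oscillations to this dynamics. When tunneling is negligible, the tilt only translates the momentum distribution and leaves the CR period unchanged [5–7]. At finite tunneling the two energy scales mix, as is known in the Mott regime [8].

Lai *et al.* [9] recently observed that the coherent fraction of a tilted one-dimensional gas follows $B+A_U\cos Ut+A_E\cos Et$ (we set $\hbar=1$). Let $x=J_i/U_i$ be the initial tunneling-to-interaction ratio and $J$ the final tunneling. Their amplitudes can be written as

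$$
A_U=C_U(x-y_1),\qquad A_E=C_Uy_1+C_Ex,\qquad y_m\equiv\frac{J\,mU}{m^2U^2-E^2}. \tag{1}
$$

The $C_U$ terms come from a four-site calculation of the nearest-neighbor correlation, and the $C_E$ term is phenomenological. Both coefficients were fitted and treated as independent of $E$, which gives a universal linear scaling in $x$. This leaves three questions. What fixes the coefficients? Why does a nearest-neighbor formula describe a superfluid with algebraically decaying correlations? What replaces Eq. (1) when $x$ is not small?

In this work, we address these questions analytically, keeping correlations at all distances. We first obtain the spectrum for arbitrary $x$. We then evaluate it for a strongly interacting superfluid and for an ideal condensate, and use both limits to test the proposed scaling.

## RESULTS

**Tilted lattice model and coherent fraction**

We consider $N$ bosons on $L$ sites without a trap, at filling $\bar n=N/L$. Define

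$$
D=\tfrac12\sum_j n_j(n_j-1),\qquad R=\sum_j a^\dagger_{j+1}a_j,\qquad K=R+R^\dagger .
$$

The initial Hamiltonian is $H_i=U_iD-J_iK$. After the quench it becomes $UD-JK+E\sum_j jn_j$. In the frame that follows the Bloch oscillation, this reads

$$
H(t)=UD-J\left(e^{iEt}R+e^{-iEt}R^\dagger\right). \tag{2}
$$

Equation (2) is exact for an open chain and, as usual, defines the tilted ring. We exclude resonances by requiring $\Delta=\min_{m\in\mathbb Z}|mU-E|>0$.

The fraction of atoms at the Bloch-oscillating quasi-momentum is

$$
f(t)=\langle O\rangle_t,\qquad O=\frac1{NL}\sum_{j,l}a^\dagger_ja_l .
$$

The simulations of Ref. [9] use $f_c=\max_q n(q)/N$. The two quantities agree to first order in $J$ whenever the $J=0$ distribution has its unique, nondegenerate maximum at this quasi-momentum. Indeed, a shift of the maximum by $O(J)$ changes its height only by $O(J^2)$. The condition holds in both limits solved below, because all correlations $\langle a_j^\dagger a_l\rangle$ are then positive at $J=0$.

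**CR spectrum for arbitrary initial interaction**

Following the usual strong-coupling notation [10], let $A_m$ be the part of an operator $A$ that changes $D$ by $m$. We introduce the initial-state averages

$$
o_r=\langle O_r\rangle,\qquad \Gamma_{mr}=\langle[K_{-m},O_r]\rangle,\qquad \gamma_m=\Gamma_{mm}.
$$

None of them depends on $J$, $U$ or $E$.

Suppose that the initial density matrix is real in the Fock basis and symmetric under reflection. This includes the ground state and all thermal states of $H_i$. We prove in S1 that

$$
f(t)=\sum_r\Big(o_r-\sum_m\Gamma_{mr}y_m\Big)\cos rUt
+J\sum_{m,r}\frac{\Gamma_{mr}}{mU-E}\cos\big[(r-m)Ut+Et\big]+\delta(t), \tag{3}
$$

where the sums run over all integers and

$$
|\delta(t)|\le c\,\frac{\mu_3}{\bar n}\,J^2t\,\min(t,2/\Delta)\,e^{96Jt}. \tag{4}
$$

Here $c$ is a numerical constant and $\mu_3=\max_j\langle n_j^3\rangle$ in the initial state. The system size does not otherwise enter. Relative to the first-order scale $J/\Delta$, the remainder is of order $Jt$, so Eq. (3) covers many periods when $J$ is small.

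The spectrum thus consists of the harmonics of $U$, the tilt mode, and sidebands at $|kU\pm E|$. These lines are distinct when $2E/U$ is not an integer. For an equilibrium initial state with $0<x<\infty$, the amplitudes of the tilt mode and of the harmonics are

$$
A_E=2\sum_{m\ge1}\gamma_m\,y_m,\qquad 
A_{rU}=2\sum_m\Gamma_{mr}\Big(\frac xr-y_m\Big)\quad(r\ge1). \tag{5}
$$

Equation (5) holds to all orders in $x$. The $C_U$ terms of Eq. (1) correspond to the single entry $\Gamma_{11}=C_U/2$.

**Two-mode amplitudes of the strongly interacting superfluid**

We next take the ground state on a ring with $L\ge4$ and $\bar n=n_0+\nu$, where $n_0$ is an integer and $0<\nu<1$. For small $x$ and $J$, at fixed $L$ and $t$, we find (see S2)

$$
f_c(t)=B+A_U\cos Ut+A_E\cos Et+A_{2U}\cos2Ut+O(x^2+J^2),
$$

$$
A_U=C_U(x-y_1),\qquad A_E=C_Uy_1+C_{2U}y_2,\qquad A_{2U}=C_{2U}\Big(\frac x2-y_2\Big). \tag{6}
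$$

Let $B_0$ be the limit of the offset $B$ as $x\to0$, and let $\sigma=\sin(\pi\nu)/[L\sin(\pi/L)]$. The coefficients are

$$
C_U=4(n_0+1-\cos\pi\nu)\,B_0-\frac2N\big[\xi+\eta\,(n_0+1)\,w\big]\quad\text{for some }\eta\in[0,1], \tag{7}
$$

$$
C_{2U}=\frac{4n_0(n_0+2)}{N}\big[\nu(1-\nu)+\sigma^2\big], \tag{8}
$$

with

$$
\begin{aligned}
\xi&=2n_0(1-\nu)(n_0+1-\cos\pi\nu)+2n_0(n_0+1)\big[\sigma+2\sigma^2-(1-\nu)(1-2\nu)\big],\\
w&=4\sigma+8\sigma^2-2(1-2\nu)^2+2(1-2\nu)\cos\pi\nu .
\end{aligned}
$$

Both $\xi$ and $w$ stay bounded as $L$ grows, while the number of coherent atoms $NB_0$ diverges. Therefore

$$
\boxed{\ \lim_{L\to\infty}\frac{C_U}{B_0}=4\,(n_0+1-\cos\pi\nu),\qquad \lim_{L\to\infty}\frac{C_{2U}}{C_U}=0.\ } \tag{9}
$$

The same limits hold for the open chain.

These results explain why only two modes are seen. For $n_0\ge1$, the hop $(n_0+1,n_0)\to(n_0+2,n_0-1)$ costs $2U$. It contributes at the same order in the tunneling as the processes retained in Eq. (1). A complete nearest-neighbor calculation therefore gives three modes, each with a weight of order $1/N$. Distant pairs of sites enhance the $U$ and $E$ modes by a factor of order $NB_0$, but add nothing to the $2U$ mode at this order.

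For the size simulated in Ref. [9], $L=75$ and $N=100$, Eqs. (7) and (8) give

$$
6B_0-0.130\le C_U\le 6B_0-0.056,\qquad C_{2U}\simeq0.036 .
$$

The known asymptotics of hard-core correlations give the estimate $B_0\approx0.138$ (see S2), and hence $0.70\lesssim C_U\lesssim0.77$. The value fitted to the trap-free simulations of Ref. [9] is $0.760(11)$. This is only a consistency check, because that fit was made at finite $x$ and $B_0$ depends on the boundary conditions.

**Tilt mode of an ideal condensate**

The opposite limit, $U_i=0$, is also solvable. Let $P_k=e^{-\bar n}\bar n^k/k!$, with $P_k=0$ for $k<0$. On a ring with $L\to\infty$, we obtain (see S3)

$$
\begin{aligned}
\Gamma_{mr}&=2\,(F_{mr}-F_{-m,-r}),\\
F_{mr}&=\sum_kP_k\big[(k+1-\bar n)P_{k-m}P_{k-r}-(m+r)P_{k+1+m}P_{k+1-r}\big].
\end{aligned} \tag{10}
$$

At every filling, $\gamma_m>0$ for all large $m$. The tilt mode therefore survives without initial interactions, and its first-order amplitude has poles at infinitely many multiples of $U$.

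To leading order in $\bar n$, the only nonzero entries are $\Gamma_{11}=-\Gamma_{10}=-\Gamma_{01}=4\bar n$ and their partners $\Gamma_{-m,-r}=-\Gamma_{mr}$. This gives

$$
A_E=\frac{8\bar nJU}{U^2-E^2},\qquad A_{U\pm E}=\pm\frac{4\bar nJU}{E\,(U\pm E)} .
$$

For $0<E<U$, the line at $U-E$ is stronger than the tilt mode by a factor $(U+E)/2E$. A two-mode description is insufficient in this regime.

**Crossover and scaling of the amplitudes**

Finally, we examine the scaling law of Ref. [9], which requires the slope $\partial A_E/\partial x$ to be independent of the tilt. For the ground state, Eq. (5) gives

$$
\frac{\partial A_E}{\partial x}=2J\sum_{m\ge1}\gamma_m'(x)\,\frac{mU}{m^2U^2-E^2}. \tag{11}
$$

We derive three consequences in S4.

1. If the slope is constant on an interval of tilts, then it is zero.
2. At any filling, on every sufficiently large ring, the slope is nonconstant on every interval of tilts, except possibly at isolated values of $x>0$.
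3. At fixed noninteger filling, its limit for $x\to0$ is

$$
C_E=2\gamma_1'(0)\,\frac{JU}{U^2-E^2}+O(y_2/N). \tag{12}
$$

A nonzero, tilt-independent $C_E$ is thus impossible at first order in $J$. Reference [9] allowed for a weak dependence on $E$, but the dependence in Eq. (12) is substantial. At $U=1105$ Hz, $y_1$ grows by a factor of $2.5$ over the experimental range $E=450$–$900$ Hz. The scale $y_2/N$ of the correction is about $10^{-4}$ for $J=20$ Hz and $N=100$.

A universal law does hold at leading order once the amplitudes are divided by the offset. Taking first $x$ and $J$ small and then $L$ large, Eqs. (6) and (9) give

$$
\frac{A_U}{4(n_0+1-\cos\pi\nu)B}=x-y_1,\qquad 
\frac{A_E}{4(n_0+1-\cos\pi\nu)B}=y_1. \tag{13}
$$

This relation collapses different tilts, fillings, sizes and final lattice depths without a fitted coefficient. At finite size, Eq. (6) places the crossing of the two amplitudes at $x_c=2y_1+(C_{2U}/C_U)\,y_2$.

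## DISCUSSION

We have obtained the full first-order CR spectrum of the tilted Bose–Hubbard chain for any equilibrium initial state. In the strongly interacting superfluid, the contrast of both observed modes is fixed by the filling and the Hubbard parameters. The term $\cos\pi\nu$ arises from the chemical potential of the excess atoms, which enters through a sum rule for removing an atom from the momentum peak.

The analysis does not include the harmonic trap, resonant tilts, or times beyond $1/J$. The bound (4) establishes the order of the error, but its constants are too crude to certify accuracy at experimental parameters. We have not proved that the two limits in Eq. (13) commute. The number $\gamma_1'(0)$ is reduced to a free-fermion matrix element but is not evaluated in closed form. No experiments or simulations were performed for this work.

A box potential would allow direct tests. According to Eq. (9), the large-size value of $C_U/B_0$ rises from $6$ at $\bar n=4/3$ to $10$ at $\bar n=5/3$. Short chains should show the $2U$ mode, and weakly interacting initial states should show the sideband at $U-E$.

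# Supplemental Material

Section S1 derives the spectrum and its error bound. Sections S2 and S3 evaluate the coefficients at strong and vanishing initial interaction. Section S4 treats the slope of the tilt mode.

## S1. Derivation of the spectrum and the error bound

### Exact expansion

We use the interaction picture with respect to $UD$, as was done without a tilt in Ref. [2]. Fix $t$ and define

$$
V(s)=e^{iUDs}\big(e^{iEs}R+e^{-iEs}R^\dagger\big)e^{-iUDs},\qquad 
S(s)=\int_s^tV(s')\,ds',\qquad \tilde O=e^{iUDt}Oe^{-iUDt}.
$$

In this picture, a fixed operator obeys $d\langle A\rangle_s/ds=-iJ\langle[V(s),A]\rangle_s$. We differentiate $\langle\tilde O-iJ[S(s),\tilde O]\rangle_s$ with respect to $s$. The terms linear in $J$ cancel, and integration gives the identity

$$
f(t)=\langle\tilde O\rangle_0-iJ\langle[S(0),\tilde O]\rangle_0+\delta(t),\qquad
\delta(t)=-J^2\int_0^t\langle[V(s),[S(s),\tilde O]]\rangle_s\,ds. \tag{S1}
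$$

### First-order term

We have $e^{iEs}R+e^{-iEs}R^\dagger=K\cos Es+i(R-R^\dagger)\sin Es$. The second term is odd under reflection, whereas $D$, $O$ and the initial state are even. It therefore drops out at first order, leaving

$$
-iJ\sum_{m,r}\Gamma_{mr}e^{irUt}\int_0^te^{-imUs}\cos Es\,ds
=\frac J2\sum_{m,r,\pm}\Gamma_{mr}\,\frac{e^{i[(r-m)U\pm E]t}-e^{irUt}}{mU\mp E}.
$$

The state and all operators involved are real, and $A_m^\dagger=A_{-m}$ for $A=K,O$. Hence $o_r$ and $\Gamma_{mr}$ are real, with $o_{-r}=o_r$ and $\Gamma_{-m,-r}=-\Gamma_{mr}$. Pairing $(m,r,\pm)$ with $(-m,-r,\mp)$ gives Eq. (3). The terms with $r=m$ in its second sum give $A_E$ in Eq. (5).

An equilibrium state also satisfies $\langle[H_i,O_r]\rangle=0$. Since $[D,O_r]=rO_r$, this reads

$$
r\,o_r=x\sum_m\Gamma_{mr}, \tag{S2}
$$

which gives $A_{rU}$ in Eq. (5).

### Remainder

Conjugation by $e^{iUDs}$ multiplies $a_j^\dagger a_l$ by a phase that depends only on $n_j$ and $n_l$. Each directed hop in $V(s)$ thus carries a phase $e^{i(mU\pm E)s}$. In $S(s)$, it carries a factor of modulus at most $\min(t,2/\Delta)$.

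Fix one term $(j,l)$ of $\tilde O$. At most 8 directed hops in $S$ overlap it, and at most 12 hops in $V$ overlap each resulting commutator. The double commutator is therefore a sum of at most $4\cdot8\cdot12=384$ products.

Each product acts on a set $X$ of at most four sites and conserves the number $N_X$ of atoms there. At fixed $N_X$, each $a_j^\dagger a_l$ has norm at most $N_X$. The expectation of a product is thus bounded in modulus by

$$
\min(t,2/\Delta)\,\langle N_X^3\rangle_s\le64\min(t,2/\Delta)\,\mu_3(s),\qquad \mu_3(s)=\max_j\langle n_j^3\rangle_s .
$$

At most four hops fail to commute with $n_j^3$. Each commutator has norm at most $3N_X^3$ at fixed $N_X$, where $X$ now has two sites. Hence $|d\langle n_j^3\rangle_s/ds|\le96J\mu_3(s)$, and Gronwall's inequality gives $\mu_3(s)\le\mu_3e^{96Js}$.

Summing over the $L^2$ pairs $(j,l)$ and dividing by $NL$ proves Eq. (4), with $c=384\cdot64$.

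## S2. Coefficients at strong interaction

### Reduction to hard-core bosons

Put $p=n_0+1$ and $M=\nu L$. At fixed $N$, the operator $D$ is minimal on the subspace where every $n_j$ equals $n_0$ or $n_0+1$. Let $\Pi$ project onto this subspace.

The $M$ excess atoms are hard-core bosons $b_j$ [11]. We write $\hat\nu_j=b_j^\dagger b_j$, $\hat h_j=1-\hat\nu_j$ and $\beta=\sum_jb_j$. Then

$$
\Pi K\Pi=pT,\qquad T=\sum_{j\sim k}b_k^\dagger b_j ,
$$

where $j\sim k$ runs over ordered pairs of neighbors.

By the Perron–Frobenius theorem, the top eigenvector $\Phi$ of $T$ is unique and positive. Degenerate perturbation theory therefore gives the ground state of $H_i$ as $\Phi+O(x)$. In the rest of this section, averages refer to $\Phi$.

On the ring, the free-fermion solution [12] gives the top eigenvalue $\tau_M$ and the neighbor correlation:

$$
\tau_M=\frac{2\sin(\pi M/L)}{\sin(\pi/L)}=2L\sigma,\qquad \langle\hat\nu_j\hat\nu_{j+1}\rangle=\nu^2-\sigma^2. \tag{S3}
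$$

Separating the terms $j=l$ in $O$ gives

$$
NL\,B_0=p\langle\beta^\dagger\beta\rangle+n_0(L-M). \tag{S4}
$$

A single hop acting on $\Phi$ changes $D$ by 0, 1 or 2. At $x=0$, the only nonzero entries of $\Gamma$ are therefore

$$
\gamma_m=-\gamma_{-m}=\langle K_{-m}O_m\rangle,\qquad m=1,2 .
$$

Inserting $\Gamma_{mr}(x)=\Gamma_{mr}(0)+O(x)$ into Eqs. (3) and (5) proves Eq. (6), with $C_U=2\gamma_1$ and $C_{2U}=2\gamma_2$.

### The coefficient $C_{2U}$

The operator $O_2$ maps occupations $(n_0+1,n_0)$ to $(n_0+2,n_0-1)$, with matrix element $\sqrt{n_0(n_0+2)}/NL$. One tunneling event can repair both sites only if they are neighbors. Thus

$$
NL\,\Pi K_{-2}O_2\Pi=n_0(n_0+2)\sum_{j\sim k}\hat\nu_j\hat h_k. \tag{S5}
$$

Together with Eq. (S3), this gives Eq. (8).

### The coefficient $C_U$

The operator $O_1$ moves an atom between two equally occupied sites at any distance. There are two cases.

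**Case 1.** Both sites hold $n_0+1$ atoms, and one atom moves from $l$ to $j$. Then $K_{-1}$ must move an atom from $j$ to a neighbor $k$ that holds $n_0$. The product of the matrix elements is $p(n_0+2)$.

**Case 2.** Both sites hold $n_0$ atoms, and one atom moves from $j$ to $l$. Then $K_{-1}$ must refill $j$ from a neighbor $k$ that holds $n_0+1$. The product of the matrix elements is $pn_0$.

The choice $k=l$ is allowed in both cases, so

$$
NL\,\Pi K_{-1}O_1\Pi=p\sum_{j\sim k}\sum_{l\ne j}\big[(n_0+2)\,\hat\nu_jb_k^\dagger b_l+n_0\,\hat h_jb_kb_l^\dagger\big].
$$

Since $\Phi$ is real, $\langle\hat h_jb_kb_l^\dagger\rangle=\langle\hat h_jb_k^\dagger b_l\rangle+\delta_{kl}\langle\hat h_j(1-2\hat\nu_k)\rangle$. The two cases then combine into the weight $(n_0+2)\hat\nu_j+n_0\hat h_j=n_0+2\hat\nu_j$. We add and subtract the terms $l=j$, whose sum is $n_0T$, and use

$$
n_0+2\hat\nu_j=p-(1-2\hat\nu_j),\qquad [T,\beta^\dagger]=\sum_{j\sim k}(1-2\hat\nu_j)\,b_k^\dagger .
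$$

This yields the exact expression

$$
\frac{NL}{p}\gamma_1=2p\langle\beta^\dagger\beta\rangle-\langle[T,\beta^\dagger]\beta\rangle-n_0\langle T\rangle+n_0\sum_{j\sim k}\langle\hat h_j(1-2\hat\nu_k)\rangle. \tag{S6}
$$

By Eq. (S3), the last two terms sum to $2n_0L[(1-\nu)(1-2\nu)-\sigma-2\sigma^2]$.

### Sum rule for the long-range term

The second term of Eq. (S6) contains correlations at all distances. We control it with a double-commutator sum rule of the type used for Bose condensates in Ref. [13].

Set $\lambda=2\cos\pi\nu$. Equation (S3) gives

$$
\tau_M-\tau_{M-1}=\lambda+2\sin\pi\nu\,\tan\frac\pi{2L},\qquad
\tau_{M+1}-\tau_M=\lambda-2\sin\pi\nu\,\tan\frac\pi{2L}.
$$

The vectors $\beta\Phi$ and $\beta^\dagger\Phi$ contain $M-1$ and $M+1$ excess atoms, and $T\le\tau_{M\mp1}$ in those sectors. Consequently,

$$
Y_-=\langle\beta^\dagger(\tau_M-\lambda-T)\beta\rangle\ge0,\qquad 
Y_+=\langle\beta(\tau_M+\lambda-T)\beta^\dagger\rangle\ge0 .
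$$

Using $T\Phi=\tau_M\Phi$, we have

$$
\langle[T,\beta^\dagger]\beta\rangle=\lambda\langle\beta^\dagger\beta\rangle+Y_-,\qquad
\langle\beta[T,\beta^\dagger]\rangle=\lambda\langle\beta\beta^\dagger\rangle-Y_+. \tag{S7}
$$

The difference of these two equations involves only local operators, because

$$
[\beta,\beta^\dagger]=\sum_j(1-2\hat\nu_j),\qquad 
[[T,\beta^\dagger],\beta]=2T-\sum_{j\sim k}(1-2\hat\nu_j)(1-2\hat\nu_k).
$$

Evaluating them with Eq. (S3) gives

$$
Y_-+Y_+=4L\sigma-2L\big[(1-2\nu)^2-4\sigma^2\big]+\lambda L(1-2\nu)=Lw .
$$

Both terms on the left are nonnegative, so $Y_-=\eta Lw$ with $0\le\eta\le1$. Substituting Eqs. (S7) and (S4) into Eq. (S6), we obtain

$$
\gamma_1=(2p-\lambda)B_0-\frac{\xi+\eta\,p\,w}{N},
$$

which is Eq. (7).

### Large systems and open boundaries

On the infinite chain, hard-core bosons satisfy [14]

$$
\langle b_j^\dagger b_{j+d}\rangle\sim c_0\left(\frac{\sin\pi\nu}{d}\right)^{1/2}\quad(d\to\infty),\qquad c_0\simeq0.294. \tag{S8}
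$$

The sum of this function over $d$ diverges. At fixed $d$, the finite-size correlation is a $d\times d$ determinant whose entries converge to their infinite-chain values. All correlations are nonnegative, so Fatou's lemma gives $\langle\beta^\dagger\beta\rangle/L\to\infty$. Hence $NB_0\to\infty$, and Eq. (9) follows from Eqs. (7) and (8).

The estimate in the main text uses Eq. (S8) at all $d\ge1$, with $d$ replaced by the chord length $(L/\pi)\sin(\pi d/L)$. For $L=75$ and $\nu=1/3$, it gives $\langle\beta^\dagger\beta\rangle/L\approx6.55$ and $B_0\approx0.138$. No derivation relies on this estimate.

On the open chain, $\sum_{j\sim k}b_k^\dagger=2\beta^\dagger-b_1^\dagger-b_L^\dagger$. This changes Eq. (S6) by $O(L)$, since $\|\beta\|\le L$. The eigenvalue differences become $\tau_M-\tau_{M-1}=2\cos[\pi M/(L+1)]$. Because $M/(L+1)\le\nu\le(M+1)/(L+1)$, we still have $Y_\pm\ge0$.

All local sums, including $Y_-+Y_+$, remain $O(L)$. Thus $\gamma_1=(2p-\lambda)B_0+O(1/N)$ and $\gamma_2=O(1/N)$. The correlations far from the ends converge as before, so Eq. (9) is unchanged.

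## S3. Coefficients of the ideal condensate

Every term of $\Gamma_{mr}$ conserves the atom number and involves at most three sites. As $L\to\infty$, the multinomial occupations of these sites converge to independent Poisson variables, together with all their moments. We may therefore evaluate these terms in a product of coherent states.

Write $A(\theta)=e^{i\theta D}Ae^{-i\theta D}$, so that $a(\theta)=e^{-i\theta n}a$. On a single site,

$$
\begin{aligned}
\psi(\theta)\equiv\langle a(\theta)\rangle&=\sqrt{\bar n}\sum_kP_ke^{-ik\theta},\\
\langle[a^\dagger(\phi),a(\theta)]\rangle&=-\sum_k(k+1-\bar n)P_ke^{-ik(\theta-\phi)},\\
\langle[a(\phi),a(\theta)]\rangle&=\bar n\,(e^{-i\theta}-e^{-i\phi})\sum_kP_ke^{-ik(\theta+\phi)}.
\end{aligned}
$$

Equal or neighboring sites in $O$ contribute only $O(1/L)$. For all other pairs the averages factorize, and

$$
\sum_{m,r}\Gamma_{mr}e^{i(r\theta-m\phi)}=\langle[K(\phi),O(\theta)]\rangle=Z-Z^*,
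$$

$$
Z=\frac{2\psi^*(\theta)}{\bar n}\Big\{\psi(\phi)\langle[a^\dagger(\phi),a(\theta)]\rangle+\psi^*(\phi)\langle[a(\phi),a(\theta)]\rangle\Big\}.
$$

Collecting Fourier components and using $\bar nP_k=(k+1)P_{k+1}$ gives $Z=-2\sum_{m,r}F_{mr}e^{i(m\phi-r\theta)}$. This proves Eq. (10).

The diagonal entries are

$$
\frac{\gamma_m}2=\sum_k(k+m+1-\bar n)P_{k+m}P_k^2-\sum_k(k+1-\bar n)P_kP_{k+m}^2-4m\sum_kP_kP_{k+1+m}P_{k+1-m}.
$$

For $m>\bar n$, the first sum is at least $e^{-2\bar n}P_m$. The two subtracted terms are at most $(1+\bar n)P_m^2$ and $4mP_{2m}$, and both are $o(P_m)$. Hence $\gamma_m>0$ for all large $m$.

## S4. Dependence of the tilt-mode slope on the tilt

### Arbitrary $x$

At fixed $L$ and $N$, only finitely many $\gamma_m$ are nonzero. The ground state is nondegenerate for $x>0$, so each $\gamma_m(x)$ is real analytic there.

The right-hand side of Eq. (11) is a rational function of $E$ that vanishes at infinity. If it is constant on an interval, it vanishes identically. This proves the first statement. Its terms have distinct poles, so constancy also forces $\gamma_m'(x)=0$ for every $m$.

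By S3, we can choose $m\ge3$ such that $\gamma_m>0$ for the ideal condensate. On all sufficiently large rings, $\gamma_m(x)$ then has a positive limit as $x\to\infty$. By S2, it tends to zero as $x\to0$. It is therefore a nonconstant analytic function, and its derivative has only isolated zeros. This proves the second statement.

### The limit $x\to0$

Degenerate perturbation theory gives the ground state as

$$
\Psi=\Phi+x\big(\Phi_1+K_1\Phi+\tfrac12K_2\Phi\big)+O(x^2),
$$

$$
\Phi_1=\frac{1-|\Phi\rangle\langle\Phi|}{p\,(\tau_M-T)}\,W\Phi,\qquad 
W=\Pi\big(K_{-1}K_1+\tfrac12K_{-2}K_2\big)\Pi .
$$

The operator $[K_{-m},O_m]$ conserves $D$, so only $\Phi_1$ contributes at first order:

$$
\gamma_m'(0)=\langle\Phi_1|K_{-m}O_m|\Phi\rangle+\langle\Phi|K_{-m}O_m|\Phi_1\rangle. \tag{S9}
$$

This vanishes for $m\ge3$, and it remains to bound $\gamma_2'(0)$.

After the Jordan–Wigner transformation, $W$ and the right-hand side of Eq. (S5) are translation-invariant sums of finite-range terms that are at most quartic in the fermions. Their off-diagonal elements connect the Fermi sea only to two-particle–two-hole states with the same total momentum. These elements are $O(1/L)$.

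Three of the four momenta of such a state are independent. Let $d_1,d_2,d_3\ge1$ label their positions, counted in momentum steps from the nearest Fermi point. At fixed $0<\nu<1$, the excitation energy is at least $c_\nu(d_1+d_2+d_3)/L$ for some $c_\nu>0$. Therefore

$$
NL\,|\gamma_2'(0)|\le\frac{\text{const}}{L^2}\sum_{d_1,d_2,d_3=1}^{L}\frac{L}{d_1+d_2+d_3}=O(L).
$$

Thus $\gamma_2'(0)=O(1/N)$, and Eq. (11) reduces to Eq. (12).
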